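# The Zero-Rate Reliability of Channels Assisted by Maximally Entangled States: Exact Values and Uncomputability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlekamp's theorem gives the zero-rate limit of the reliability function of a discrete memoryless channel. We determine what becomes of it when sender and receiver share an unlimited supply of maximally entangled states. We extend Komlós' symmetrization of joint types to codewords produced by noncommuting measurements, and obtain a converse for all classical and classical-quantum channels whose zero-error capacity is zero. The converse is tight for channels with at most four inputs and for nonnegative-definite channels, where the assistance gives no gain. It also yields the exact assisted exponent of qubit Pauli channels and of depolarizing channels. For general discrete memoryless channels the assistance can increase the exponent, and no computable formula exists: neither its zero-rate limit nor its value at any fixed positive rate can be approximated by an algorithm within any additive constant.

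## I. Introduction

Let a memoryless classical-quantum channel be given by a finite input alphabet $\mathcal X$ and density operators $\rho_x$, $x\in\mathcal X$, on a finite-dimensional space. A word $\mathbf x\in\mathcal X^n$ produces the state $\rho_{\mathbf x}=\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$. A discrete memoryless channel (DMC) $W$ is the special case $\rho_x=\mathrm{diag}(W(\cdot|x))$. Logarithms are natural, and the Bhattacharyya distance is
$$
d_B(x,x')\triangleq-\log\operatorname{Tr}\sqrt{\rho_x}\sqrt{\rho_{x'}}\,.
$$
We always assume that $d_B$ is finite, which means that the unassisted zero-error capacity is zero.

In an *assisted code* with $M$ messages and block length $n$, sender and receiver share a finite-dimensional quantum state. To send message $m$, the sender measures her part with a measurement that depends on $m$ and has outcomes in $\mathcal X^n$. She then transmits the outcome $\mathbf x$. The receiver's part is left in an unnormalized state $\sigma_{m,\mathbf x}\ge0$, and
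$$
\sum_{\mathbf x}\sigma_{m,\mathbf x}=\sigma\qquad\text{for every }m, \tag{1}
$$
where $\sigma$ is his reduced state. He decodes with a measurement $\{D_m\}$, so that
$$
P_{e,m}=\operatorname{Tr}\tau_m(I-D_m),\qquad \tau_m\triangleq\sum_{\mathbf x}\rho_{\mathbf x}\otimes\sigma_{m,\mathbf x},\qquad P_e=\frac1M\sum_m P_{e,m}.
$$

Let $P_e^*(R,n)$ be the infimum of $P_e$ over codes with $M\ge e^{nR}$ whose shared state is maximally entangled. Its dimension and the measurements are unrestricted. The assisted reliability function is
$$
E^*(R)\triangleq\limsup_{n\to\infty}-\frac1n\log P_e^*(R,n).
$$
We write $E(R)$ for its unassisted counterpart, and $E^*(0^+)$ and $E(0^+)$ for the limits as $R\downarrow0$.

Without assistance,
$$
E(0^+)=\max_{Q}\sum_{x,x'}Q(x)Q(x')\,d_B(x,x'), \tag{2}
$$
where $Q$ ranges over the distributions on $\mathcal X$. For DMCs, achievability is due to Gallager [1] and the converse to Berlekamp [2]. For classical-quantum channels they are due to Holevo [3] and Dalai [4].

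Entanglement does not increase the capacity of a DMC [5]. Nor does it increase the exponent above the critical rate, since the sphere-packing bound holds even for non-signalling codes [6]. It can, however, help in zero-error communication [7], [8]. At zero rate, the non-signalling exponent of a DMC was identified by Girardi et al. [9], and this gives
$$
E(0^+)\le E^*(0^+)\le\max_Q\Big[-\log\sum_y\prod_xW(y|x)^{Q(x)}\Big]. \tag{3}
$$
For the binary symmetric channel the two sides differ by a factor of two. As far as we know, the value of $E^*(0^+)$ has remained open even for this channel.

We prove that
$$
E^*(0^+)\le\Theta\triangleq\sup\Big\{\sum_{x,x'}\operatorname{Tr}(Y_xY_{x'})\,d_B(x,x')\;:\;Y_x\ge0,\ \operatorname{Tr}\Big(\sum_xY_x\Big)^2=1\Big\}, \tag{4}
$$
where the $Y_x$ are positive semidefinite matrices of any common size. Matrices of size one give (2). From (4) we obtain $E^*(0^+)=E(0^+)$ when $|\mathcal X|\le4$ or the channel is nonnegative-definite. We also show that this equality fails in general, and that $E^*(0^+)$ is then uncomputable.

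The converse is proved for every shared state, with a correction term that vanishes for maximally entangled states. All our conclusions persist when this term is $o(n)$. We do not determine the exponent when the shared state is completely unrestricted.

The idea comes from Bondaschi and Dalai [10], who developed an approach of Blinovsky [11]. By a result of Komlós [12], a large code contains codewords whose joint type is nearly symmetric. For such codewords the error exponent reduces to the Bhattacharyya distance, which Plotkin averaging can control. With assistance, the codewords of different messages are outcomes of incompatible measurements, and the Ramsey extraction used in [10] does not apply. Our main step is a version of the symmetrization that holds in this setting. Its commutative predecessors are [12] and the generalized Plotkin bound of Wang et al. [13].

Several other ingredients are borrowed. Hilbert–Schmidt products of the receiver's states were used for zero-error bounds in [14], [15]. The cone of matrices in (4) was studied by Laurent and Piovesan [16]. Our uncomputability proof rests on $\mathrm{MIP}^*=\mathrm{RE}$ [17] and on known links between games, graphs and that cone [7], [18], [19]. Games were previously used to prove undecidability for multiple-access channels with entangled senders [20]. Here there is a single sender, and (4) is what controls codes of unbounded length.

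Section II bounds the probability of error in terms of joint types. Section III proves the symmetrization theorem. Section IV derives (4) and the cases of equality, and Section V treats the gain from entanglement and uncomputability.

## II. Probability of Error and Discrepancy of a Joint Type

In this section we fix a code and two of its messages. We bound their error probabilities through a random pair of classical words. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm.

**Lemma 2.1.** *If $0\le A,B\le sI$ and $0\le T\le I$, then*
$$
\operatorname{Tr}A(I-T)+\operatorname{Tr}BT\ge\frac1{2s}\operatorname{Tr}AB.
$$

*Proof.* By the triangle inequality,
$$
\begin{aligned}
\sqrt{\operatorname{Tr}AB}=\|A^{1/2}B^{1/2}\|_2
&\le\|A^{1/2}(I-T)B^{1/2}\|_2+\|A^{1/2}TB^{1/2}\|_2\\
&\le\sqrt s\Big(\sqrt{\operatorname{Tr}A(I-T)^2}+\sqrt{\operatorname{Tr}BT^2}\Big).
\end{aligned}
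$$
Square both sides and use $T^2\le T$ and $(I-T)^2\le I-T$. ∎

For any two messages, possibly equal, define
$$
q_{m,m'}(\mathbf x,\mathbf x')\triangleq\frac{\operatorname{Tr}\sigma_{m,\mathbf x}\sigma_{m',\mathbf x'}}{\operatorname{Tr}\sigma^2}. \tag{5}
$$
By (1), this is a probability distribution on $\mathcal X^n\times\mathcal X^n$. Define also the *defect* of the shared state,
$$
\phi(\sigma)\triangleq\log\frac{\|\sigma\|}{\operatorname{Tr}\sigma^2}\ge0.
$$
It is zero for a maximally entangled state of any dimension.

Let $\Pi_{\mathbf x}(u)$ be the spectral projector of $\rho_{\mathbf x}$ for the eigenvalues larger than $u$. Then
$$
\tau_m=\int_0^\infty\tau_m(u)\,du,\qquad \tau_m(u)\triangleq\sum_{\mathbf x}\Pi_{\mathbf x}(u)\otimes\sigma_{m,\mathbf x}\le I\otimes\sigma\le\|\sigma\|I.
$$
For $m\ne m'$ we have $\operatorname{Tr}\tau_{m'}D_m\le P_{e,m'}$. Apply Lemma 2.1 to $\tau_m(u)$, $\tau_{m'}(u)$ and $T=D_m$, and integrate over $u$. This gives
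$$
P_{e,m}+P_{e,m'}\ge\frac{e^{-\phi(\sigma)}}2\sum_{\mathbf x,\mathbf x'}q_{m,m'}(\mathbf x,\mathbf x')\int_0^\infty\operatorname{Tr}\Pi_{\mathbf x}(u)\Pi_{\mathbf x'}(u)\,du. \tag{6}
$$

We estimate the integral by the device of Nussbaum and Szkoła [21]. For each $x$, fix an orthonormal eigenbasis $\{\psi_{x,i}\}$ of $\rho_x$, with eigenvalues $\lambda_{x,i}$. The numbers
$$
Q_{x,x'}(i,j)\triangleq e^{d_B(x,x')}\sqrt{\lambda_{x,i}\lambda_{x',j}}\;|\langle\psi_{x,i},\psi_{x',j}\rangle|^2
$$
form a probability distribution. Under it, let $\ell_{x,x'}$ be the random variable $\frac12\log(\lambda_{x,i}/\lambda_{x',j})$, and let $a(x,x')$ be its mean. We have $|\ell_{x,x'}|\le K$ for a constant $K$ that depends only on the channel. Exchanging $(x,i)$ with $(x',j)$ shows that
$$
a(x,x')=-a(x',x). \tag{7}
$$

Now use product eigenbases for $\rho_{\mathbf x}$ and $\rho_{\mathbf x'}$, together with the identity $\min(s,t)=\sqrt{st}\,e^{-|\log(s/t)|/2}$ for $s,t>0$. The integral in (6) equals
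$$
\sum_{\mathbf i,\mathbf j}|\langle\psi_{\mathbf x,\mathbf i},\psi_{\mathbf x',\mathbf j}\rangle|^2\min(\lambda_{\mathbf x,\mathbf i},\lambda_{\mathbf x',\mathbf j})
=e^{-\sum_c d_B(x_c,x'_c)}\;\mathbb E\,e^{-|\sum_c\ell_c|},
$$
where the $\ell_c$ are independent and distributed as $\ell_{x_c,x'_c}$. Their sum has variance at most $K^2n$, so
$$
\mathbb E\Big|\sum_c\ell_c\Big|\le\Big|\sum_c a(x_c,x_c')\Big|+K\sqrt n.
$$

Let $J_{\mathbf x,\mathbf x'}$ be the joint type of the two words, viewed as a matrix indexed by $\mathcal X\times\mathcal X$. Write $\langle f,J\rangle=\sum_{x,x'}f(x,x')J(x,x')$, and define the *discrepancy* of a joint type as
$$
D(J)\triangleq\langle d_B,J\rangle+|\langle a,J\rangle|.
$$
Jensen's inequality turns (6) into
$$
P_{e,m}+P_{e,m'}\ge\frac12e^{-\phi(\sigma)-K\sqrt n}\sum_{\mathbf x,\mathbf x'}q_{m,m'}(\mathbf x,\mathbf x')\,e^{-nD(J_{\mathbf x,\mathbf x'})}. \tag{8}
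$$

By (7), the discrepancy of a symmetric type is $\langle d_B,J\rangle$. As in [10], we therefore look for symmetric types. However, we cannot force them by discarding messages.

**Example 1.** Let $\mathcal X=\{0,1\}$ and let the parties share $M$ EPR pairs. For message $m$, the sender measures her $m$-th qubit in the computational basis and repeats the result $n$ times. For all $m\ne m'$, the distribution $q_{m,m'}$ is uniform on the four pairs of constant words. In every subcode, each pair of messages thus has a joint type concentrated on one off-diagonal entry with probability $1/2$. □

In (8) it is enough that nearly symmetric types have probability bounded away from zero. We prove this next.

## III. A Noncommutative Version of Komlós' Result

Let $\mathcal J$ be the set of probability distributions on $\mathcal X\times\mathcal X$. Consider the matrices $[\operatorname{Tr}Y_xY_{x'}]_{x,x'}$ with all $Y_x\ge0$. They form a convex cone, since direct sums of the $Y_x$ add the corresponding matrices. Let $\mathcal S$ be the closure of this cone, and put $\mathcal K\triangleq\mathcal S\cap\mathcal J$. The elements of $\mathcal K$ are symmetric and positive semidefinite, and
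$$
\Theta=\max_{J\in\mathcal K}\langle d_B,J\rangle. \tag{9}
$$

For $v\in\mathbb C^{\mathcal X}$ write $J[v]=\sum_{x,x'}\overline{v(x)}J(x,x')v(x')$. Call a probability measure $\nu$ on $\mathcal J$ *admissible* if, for every $r\ge0$,
$$
\int J[v_1]\cdots J[v_r]\,d\nu(J)\in[0,\infty)\qquad\text{for all }v_1,\dots,v_r\in\mathbb C^{\mathcal X}, \tag{10}
$$
$$
\int J[u_1]\cdots J[u_r]\;J\,d\nu(J)\in\mathcal S\qquad\text{for all }u_1,\dots,u_r\in[0,\infty)^{\mathcal X}. \tag{11}
$$
The integrands are continuous on the compact set $\mathcal J$, so weak limits of admissible measures are admissible. The first lemma is Plotkin's column-by-column count, applied to several columns at once.

**Lemma 3.1.** *Let $X_{\mathbf x}\ge0$, $\mathbf x\in\mathcal X^n$, be matrices with $\operatorname{Tr}(\sum_{\mathbf x}X_{\mathbf x})^2=1$. Draw $(\mathbf x,\mathbf x')$ with probability $\operatorname{Tr}X_{\mathbf x}X_{\mathbf x'}$. Then the law of $J_{\mathbf x,\mathbf x'}$ is admissible.*

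*Proof.* For $\mathbf c\in\{1,\dots,n\}^r$ put $F_{\mathbf c}(\mathbf x)=\prod_jv_j(x_{c_j})$. Then
$$
\prod_jJ_{\mathbf x,\mathbf x'}[v_j]=n^{-r}\sum_{\mathbf c}\overline{F_{\mathbf c}(\mathbf x)}F_{\mathbf c}(\mathbf x').
$$
Hence the integral in (10) equals $n^{-r}\sum_{\mathbf c}\|\sum_{\mathbf x}F_{\mathbf c}(\mathbf x)X_{\mathbf x}\|_2^2$, which is nonnegative.

If $v_j=u_j$ has nonnegative entries for all $j$, then
$$
Y_x^{\mathbf c,c_0}\triangleq\sum_{\mathbf x:\,x_{c_0}=x}F_{\mathbf c}(\mathbf x)X_{\mathbf x}\ge0.
$$
The $(x,x')$ entry of the integral in (11) is $n^{-r-1}\sum_{\mathbf c,c_0}\operatorname{Tr}Y_x^{\mathbf c,c_0}Y_{x'}^{\mathbf c,c_0}$, so that integral lies in $\mathcal S$. ∎

The case $r=0$ only says that the *mean* type lies in $\mathcal K$. The higher moments give a point of the *support*. Positivity of such moments is a familiar tool, used for example in the geometric lemma of [22]. The last step below is the Perron–Frobenius principle that nonnegative moments force a point of largest modulus onto the positive axis.

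**Lemma 3.2.** *The support of every admissible measure meets $\mathcal K$.*

*Proof.* Let $\nu$ be admissible. Order $\mathcal X$, and let $e_x$ be the standard basis vectors. The numbers $J[e_x+e_{x'}]$, $x\le x'$, determine the symmetric part $(J+J^{\mathsf T})/2$. For a real vector $t=(t_{x,x'})_{x\le x'}$ put
$$
f_t(J)=\sum_{x\le x'}t_{x,x'}J[e_x+e_{x'}],\qquad h(t)=\max_{J\in\operatorname{supp}\nu}f_t(J).
$$
The function $h$ is finite and convex, so it is differentiable at some $t$ with all coordinates positive. Fix this $t$. For each maximizer $J$, the vector $(J[e_x+e_{x'}])_{x\le x'}$ is a subgradient of $h$ at $t$. All maximizers therefore have the same symmetric part, which we call $J_0$.

We have $f_t>0$ on $\mathcal J$. Let $\nu_r$ be the probability measure proportional to $f_t^{\,r}\nu$. Expanding the power shows that $\nu_r$ is admissible. Let $\mu$ be a weak limit point of $\nu_r$ as $r\to\infty$. Then $\mu$ is admissible and is supported on the maximizers of $f_t$ in $\operatorname{supp}\nu$.

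Fix $v\in\mathbb C^{\mathcal X}$ and let $z=J[v]$. On $\operatorname{supp}\mu$ we have $z=\alpha+i\beta(J)$, where $\alpha=J_0[v]$ is a real constant and $\beta$ is real. Since $\bar z=J[\bar v]$, condition (10) gives
$$
\int\operatorname{Re}(z^s)\,|z|^{2r}\,d\mu\ge0\qquad\text{for all integers }r,s\ge0.
$$
Suppose that $b\triangleq\max_{\operatorname{supp}\mu}|\beta|$ is positive. As $r\to\infty$, the probability measure proportional to $|z|^{2r}\mu$ concentrates where $|\beta|=b$. It follows that $\operatorname{Re}\,(\alpha+ib)^s\ge0$ for every $s$. But $\alpha+ib$ has argument in $(0,\pi)$, and the first multiple of that argument exceeding $\pi/2$ lies in $(\pi/2,\pi]$. This is a contradiction, so $b=0$.

Thus $J[v]$ is real for all $v$ and all $J\in\operatorname{supp}\mu$. Taking $v=e_x+ie_{x'}$ shows that every such $J$ is symmetric, so $\mu$ is the point mass at $J_0$. In particular $J_0\in\operatorname{supp}\nu$. Condition (11) for $\mu$, with $r=0$, gives $J_0\in\mathcal K$. ∎

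**Theorem 3.3.** *For every $\delta>0$ there is $c>0$, depending only on $\delta$ and $|\mathcal X|$, with the following property. For every $n$ and every family $\{X_{\mathbf x}\}$ as in Lemma 3.1, of any dimension, the type $J_{\mathbf x,\mathbf x'}$ has entrywise $\ell_1$-distance less than $\delta$ from $\mathcal K$ with probability at least $c$.*

*Proof.* Otherwise Lemma 3.1 gives a sequence of admissible measures under which the open $\delta$-neighbourhood of $\mathcal K$ has probability tending to zero. A weak limit point is admissible and gives this open set probability zero. This contradicts Lemma 3.2. ∎

To see the relation with [12], take the $X_{\mathbf x}$ to be scalars that form the uniform distribution on a code of size $M>1/c$. The theorem then gives two distinct codewords with a nearly symmetric joint type, which is Komlós' conclusion.

## IV. Bound on $E^*(0^+)$ and Cases of Equality

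Take any assisted code, and apply Theorem 3.3 to
$$
X_{\mathbf x}=\frac1{M\|\sigma\|_2}\sum_m\sigma_{m,\mathbf x}.
$$
The normalization holds by (1), and the resulting distribution of $(\mathbf x,\mathbf x')$ is $M^{-2}\sum_{m,m'}q_{m,m'}$. Let $G$ be the set of pairs whose type is within $\delta$ of $\mathcal K$. The terms with $m=m'$ have total mass $1/M$. Hence, for $M\ge2/c$,
$$
\frac1{M^2}\sum_{m\ne m'}q_{m,m'}(G)\ge\frac c2. \tag{12}
$$
By (7) and (9), every pair in $G$ has discrepancy at most $\Theta+K'\delta$, where $K'=K+\max d_B$. Sum (8) over all ordered pairs $m\neq m'$. The left side becomes $2M(M-1)P_e$, and (12) gives
$$
P_e\ge\frac c8\exp\big\{-n(\Theta+K'\delta)-K\sqrt n-\phi(\sigma)\big\}.
$$
Since $\delta$ is arbitrary, we have proved the following.

**Theorem 4.1.** *For every $\delta>0$ there are $M_0$ and $n_0$, depending only on $\delta$ and the channel, such that every assisted code with $M\ge M_0$ and $n\ge n_0$ satisfies*
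$$
P_e\ge\exp\{-n(\Theta+\delta)-\phi(\sigma)\}.
$$
*In particular, $E^*(0^+)\le\Theta$.* □

The defect is additive over tensor products and is at most the logarithm of the dimension. The same bound on the exponent therefore holds if the maximally entangled state is supplemented by any state on $o(n)$ qubits. We also have $\Theta\le\max d_B\le2E(0^+)$, by taking $Q$ uniform on two inputs in (2).

Following Jelinek [23], call the channel *nonnegative-definite* if $\sum_{x,x'}v(x)v(x')d_B(x,x')\le0$ for every real $v$ with $\sum_xv(x)=0$.

**Theorem 4.2.** *If $|\mathcal X|\le4$, or if the channel is nonnegative-definite, then*
$$
E^*(0^+)=\max_Q\sum_{x,x'}Q(x)Q(x')\,d_B(x,x').
$$

*Proof.* By (2), (9) and Theorem 4.1, it suffices to show that $\langle d_B,J\rangle\le E(0^+)$ for every $J\in\mathcal K$.

A positive semidefinite matrix of order at most four with nonnegative entries is a sum of matrices $uu^{\mathsf T}$, where each $u$ has nonnegative entries [24]. For $|\mathcal X|\le4$, the matrix $J$ is therefore a convex combination of matrices $QQ^{\mathsf T}$, and the claim follows.

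In the second case, let $Q=J\mathbf 1$. The Cauchy–Schwarz inequality for the form $J$ gives $(v^{\mathsf T}Q)^2\le v^{\mathsf T}Jv$. So $J-QQ^{\mathsf T}$ is positive semidefinite, and it annihilates $\mathbf 1$. It is thus a sum of matrices $vv^{\mathsf T}$ with $\sum_xv(x)=0$. Hence $\langle d_B,J\rangle\le\langle d_B,QQ^{\mathsf T}\rangle\le E(0^+)$. ∎

For the binary symmetric channel with crossover probability $p$, this gives
$$
E^*(0^+)=-\tfrac14\log\big(4p(1-p)\big),
$$
which is half of the upper bound in (3).

The theorem also covers some channels with quantum inputs. For these, the sender applies an operation depending on $m$ to her part of the shared state and feeds the result into the $n$ channel uses.

**Example 2.** Let $\mathcal N(\rho)=\sum_{g\in\mathbb Z_d^2}p(g)U_g\rho U_g^\dagger$, where the $U_g$ are the Weyl operators and $p$ is strictly positive. Superdense coding turns $\mathcal N$ into the DMC $W(y|x)=p(y-x)$ on $\mathbb Z_d^2$, and teleportation turns $W$ into $\mathcal N$ [5]. Both simulations are exact and use only maximally entangled states, so the two channels have the same function $E^*$.

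For $d=2$, the channel $W$ has four inputs. The assisted zero-rate exponent of the qubit Pauli channel is therefore given by (2) for $W$. For the depolarizing channel in any dimension, let $p(g)=t$ for all $g\ne0$. Then $d_B$ is constant off the diagonal, so $W$ is nonnegative-definite and
$$
E^*(0^+)=-\big(1-d^{-2}\big)\log\Big(2\sqrt{p(0)\,t}+(d^2-2)\,t\Big).
$$
□

## V. Entanglement Gain and Uncomputability

A *game* consists of disjoint finite question sets $\mathcal U$ and $\mathcal V$, a finite answer set $\mathcal A$, a distribution on $\mathcal U\times\mathcal V$, and a rule that declares each pair of answers winning or losing for each pair of questions. The two players answer by measuring their parts of a shared finite-dimensional state. Call the game *perfect* if they can win with probability one using projective measurements on a maximally entangled state.

We associate a DMC with the game. Put
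$$
\mathcal X=(\mathcal U\cup\mathcal V)\times\mathcal A,\qquad k=|\mathcal U|+|\mathcal V|,\qquad N=|\mathcal X|.
$$
The inputs $(u,a)$ and $(v,b)$ form a *losing pair* if $(u,v)$ is asked with positive probability and the answers $(a,b)$ lose. Write $x\simeq x'$ if the two inputs contain the same question or form a losing pair, in either order. This is a game graph of the kind used in [18].

Fix $0<\varepsilon<1$ and let $\Lambda=\log(1/\varepsilon)$. On input $x$, the channel $W$ outputs an erasure with probability $\varepsilon$. Otherwise it draws $z$ uniformly from $\mathcal X$, and outputs the set $\{x,z\}$ if $z\simeq x$ and the set $\{x\}$ if not.

Two inputs with $x\not\simeq x'$ have only the erasure as a common output. Distinct inputs with $x\simeq x'$ have Bhattacharyya coefficient $\varepsilon+(1-\varepsilon)/N\ge1/N$. Hence
$$
d_B(x,x')=\Lambda\ \text{ if }x\not\simeq x',\qquad d_B(x,x')\le\log N\ \text{ if }x\simeq x'. \tag{13}
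$$

The first lemma uses the zero-error protocol of [7] as an inner code.

**Lemma 5.1.** *Suppose that the game is perfect, and let $0<\gamma<1-1/k$. For every $n$ there is a code for $W$, assisted by a maximally entangled state, with*
$$
M\ge e^{2\gamma^2n},\qquad P_e\le\exp\big\{-n\big[\Lambda(1-1/k-\gamma)-\log2\big]\big\}.
$$

*Proof.* Transpose the second player's measurements. We obtain a projective measurement $\{P_{(w,a)}\}_{a}$ for each question $w$, with $\operatorname{Tr}P_xP_{x'}=0$ on losing pairs. For projectors this implies $P_xP_{x'}=0$.

Use a fresh copy of the state for each channel use. To convey $w\in\mathcal U\cup\mathcal V$, the sender measures $\{P_{(w,a)}^{\mathsf T}\}_a$ and transmits $x=(w,a)$. The receiver's state is then proportional to $P_x$. Suppose that the output is not erased. If it contains only one question, he knows $w$. Otherwise it is a losing pair, and he distinguishes its two elements because their states are orthogonal. This simulates a $k$-ary erasure channel with erasure probability $\varepsilon$.

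By Hoeffding's inequality, at most a fraction $e^{-2\gamma^2n}$ of the $k$-ary words lie at distance less than $(1-1/k-\gamma)n$ from a given word. Greedy selection thus gives at least $e^{2\gamma^2n}$ words with at least this minimum distance. An error requires at least $(1-1/k-\gamma)n$ erasures, which has probability at most $2^n\varepsilon^{(1-1/k-\gamma)n}$. ∎

**Example 3.** The Mermin–Peres magic square [25] gives a perfect game with $k=6$ and $N=24$ that no deterministic strategy wins surely. Six pairwise unrelated inputs would form such a strategy, so at most five inputs are pairwise unrelated by $\simeq$. The Motzkin–Straus theorem [26] then gives $\sum_{x\simeq x'}Q(x)Q(x')\ge1/5$ for every $Q$. By (2), (13) and Lemma 5.1,
$$
E(0^+)\le\tfrac45\Lambda+\log24,\qquad E^*(0^+)\ge\tfrac56\Lambda-\log2.
$$
For $\Lambda>30\log48$, entanglement strictly increases the zero-rate reliability. □

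For the opposite direction, we show that matrices with a large value in (4) yield a good strategy for the game. This is a quantitative form of the correspondence in [19]. Put
$$
\eta\triangleq\frac1{20N^2},\qquad\gamma_0\triangleq\frac{\eta^4}{2k^2},\qquad\theta\triangleq\Lambda\Big(1-\frac1k-2\gamma_0\Big)+\log N. \tag{14}
$$

**Lemma 5.2.** *If every strategy wins the game with probability at most $1/2$, then $\Theta\le\theta$ for the channel $W$.*

*Proof.* Let $Y_x\ge0$ and $S=\sum_xY_x$, with $\|S\|_2=1$. By (13), it suffices to prove
$$
\sum_{x\simeq x'}\operatorname{Tr}Y_xY_{x'}\ge\frac1k+2\gamma_0. \tag{15}
$$
For each question $w$ put $T_w=k\sum_aY_{(w,a)}$. The average of the $T_w$ is $S$, so the left side of (15) equals
$$
\frac1k+\frac1{k^2}\sum_w\|T_w-S\|_2^2+2\sum_{\text{losing}}\operatorname{Tr}Y_xY_{x'},
$$
where the last sum counts each losing pair once. If (15) fails, then
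$$
\|T_w-S\|_2\le\eta^2\ \text{ for all }w,\qquad k^2\sum_{\text{losing}}\operatorname{Tr}Y_xY_{x'}\le\eta^4. \tag{16}
$$

For $x=(w,a)$ define $B_x=T_w^{-1/2}\,kY_x\,T_w^{-1/2}$, with the inverse taken on the support of $T_w$. Add the projector onto $\ker T_w$ to one of these operators. Then $\{B_{(w,a)}\}_a$ is a measurement, and $kY_x=T_w^{1/2}B_xT_w^{1/2}$.

Let the players share the unit vector $\sum_{i,j}S_{ij}|i\rangle|j\rangle$. The first player measures with the $B_x$ and the second with their transposes. Given the questions in $x$ and $x'$, the corresponding answers have probability
$$
\operatorname{Tr}SB_xSB_{x'}=\operatorname{Tr}Z_xZ_{x'},\qquad Z_x\triangleq S^{1/2}B_xS^{1/2}.
$$

Ando's inequality [27] gives $\|A^{1/2}-B^{1/2}\|_4\le\|A-B\|_2^{1/2}$ for $A,B\ge0$. By (16), we get $\|T_w^{1/2}-S^{1/2}\|_4\le\eta$. Also $\|S^{1/2}\|_4=1$ and $\|B_x\|\le1$. Hölder's inequality therefore gives
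$$
\|Z_x-kY_x\|_2\le\eta+(1+\eta)\eta\le3\eta,\qquad\|Z_x\|_2\le1,\qquad\|kY_x\|_2\le\|T_w\|_2\le2.
$$
It follows that $\operatorname{Tr}Z_xZ_{x'}\le k^2\operatorname{Tr}Y_xY_{x'}+9\eta$. The probability of losing is at most
$$
\sum_{\text{losing}}\operatorname{Tr}Z_xZ_{x'}\le\eta^4+9N^2\eta<\frac12,
$$
contrary to the hypothesis. ∎

The hypotheses of the two lemmas cannot be distinguished by an algorithm.

**Theorem 5.3 (Ji, Natarajan, Vidick, Wright and Yuen [17]).** *There is an algorithm that maps each Turing machine to a game with the following properties. If the machine halts on the empty input, the game is perfect. Otherwise every strategy wins with probability at most $1/2$.* □

In [17], the halting case is proved with finite-dimensional "PCC" strategies of value one. Their measurements are projective and consistent, and hence commute with the reduced state. Restricting to an eigenspace of that state with nonzero eigenvalue gives the maximally entangled form stated here.

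**Theorem 5.4.** *Fix $R>0$ and $C>0$. No algorithm, given a DMC with rational transition probabilities and zero unassisted zero-error capacity, always outputs a number within $C$ of $E^*(R)$. The same holds for $E^*(0^+)$.*

*Proof.* Given a Turing machine, compute the game of Theorem 5.3 and the number $\gamma_0$ in (14). Choose $\varepsilon$ to be a power of $1/2$ with $\Lambda\gamma_0\ge1+\log(2N)$. Then
$$
\Lambda(1-1/k-\gamma_0)-\log2\ge\theta+1.
$$
Choose an integer $j>2C$ with $2\gamma_0^2j\ge R$, and consider the product channel $W^{\otimes j}$. It has rational transition probabilities and finite Bhattacharyya distances. Its codes of length $n$ are exactly the codes of length $jn$ for $W$.

If the machine halts, Lemma 5.1 shows that this channel satisfies
$$
E^*(0^+)\ge E^*(R)\ge j(\theta+1).
$$
If it does not halt, Theorem 4.1 and Lemma 5.2 give
$$
E^*(R)\le E^*(0^+)\le j\theta.
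$$
The number $\theta$ is computable, and the two ranges are separated by $j>2C$. An approximation of either exponent within $C$ would therefore decide the halting problem. ∎

Every DMC is also a classical-quantum channel, and a quantum channel that measures its input in a fixed basis. Theorem 5.4 thus applies to both larger classes as well.
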